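# Ruin probabilities under the principle of one big jump: A short proof and a sharp condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beck, Blath and Scheutzow introduced the class $\mathcal J$ of distributions obeying the principle of one big jump and proved a version of the Pakes–Veraverbeke–Embrechts theorem for it. We give a short proof of their theorem, starting from the definition of $\mathcal J$. The main step is to describe $\mathcal J$ by one tail inequality which holds on the whole real line and can therefore be convolved and iterated. The argument also removes one hypothesis and gives a necessary and sufficient condition for the maximum of a random walk to belong to $\mathcal J$.

## 1. Introduction

In an insurance portfolio with large claims, ruin is typically caused by a single claim. For the class $\mathcal S$ of subexponential distributions, this is made precise by the Pakes–Veraverbeke–Embrechts theorem [5]. Beck, Blath and Scheutzow [2] proposed the following larger class, in which the largest claim only has to come within a bounded distance of the level exceeded by the sum.

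**Definition 1 (The class $\mathcal J$).** Let $\mathcal F$ be the set of distributions on $[0,\infty)$ with unbounded support. Let $Y_1,Y_2,\dots$ be i.i.d. with law $H\in\mathcal F$, and put $T_n:=Y_1+\dots+Y_n$. Then $H\in\mathcal J$ if, for every $n\ge2$,
$$\lim_{K\to\infty}\liminf_{x\to\infty}\mathbb P\Big(\max_{i\le n}Y_i>x-K\;\Big|\;T_n>x\Big)=1.\tag{1.1}$$

This class contains heavy-tailed laws which are not weakly tail-equivalent to any subexponential law [11], as well as many light-tailed laws [10]. Its ruin theory therefore does not reduce to the classical one. The main result of [2], Theorem 19, concerns a random walk with negative drift. It states that, under any of three side conditions, the integrated tail, the ladder height and the maximum either all belong to $\mathcal J$ or none does. In the first case their tails have the same order.

The proof in [2], which is the only one we know, passes through five descriptions of $\mathcal J$, closure under convolution powers and roots, and two propositions on random sums. It also relies on results of Shimura and Watanabe [8], an argument of Watanabe [9], and three results of Yang and Wang [12]. One of the latter supplies the entire upper bound in the heavy-tailed case.

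We use none of these results. Our starting point is Proposition 3: a law belongs to $\mathcal J$ exactly when two big jumps are dominated, in the tail order, by a small multiple of one big jump. Iterating this inequality bounds a geometric sum whose summands are in $\mathcal J$ (Proposition 5). Applying it once, at a first passage time, gives the converse (Proposition 6). The theorem then follows in a sharper form (Theorem 7). The only outside facts needed are the ladder height representation of the maximum, Wald's identity and the elementary renewal theorem. The proofs are collected in Section 4.

**Remark 2.** Several ingredients have predecessors. Our inequality is a variant of the conditions on the second largest summand in [2], Proposition 3, and [1], Proposition 2. Splitting a law into a compactly supported part and a remainder is familiar from the Banach algebra approach to convolution tails, which goes back to [3]. Supermultiplicativity of tails is exploited in [11], Theorem 1.1. Restarting at a first passage time is the basis of Zachary's proof [13] in the subexponential case. The proof of Proposition 6(c) is Kesten's classical argument, and the proof of Lemma 10 is standard duality.

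## 2. A tail inequality for the class $\mathcal J$

### 2.1. Notation and conventions

For a finite measure $\mu$ on $[0,\infty)$, put
$$\overline\mu(x):=\mu((x,\infty))\quad(x\in\mathbb R),\qquad \widehat\mu(s):=\int e^{sy}\,\mu(dy)\quad(s\ge0).$$
Thus $\overline\mu(x)$ is the total mass when $x<0$. We write $\mu\preceq\nu$ if $\overline\mu(x)\le\overline\nu(x)$ for *all real* $x$. This implies $\widehat\mu\le\widehat\nu$. Since $\overline{\mu*\rho}(x)=\int\overline\mu(x-y)\,\rho(dy)$, it also implies $\mu*\rho\preceq\nu*\rho$ for every finite measure $\rho$ on $[0,\infty)$.

For $K>0$, let $H_K$ be the restriction of $H$ to $(K,\infty)$, without normalization, so that
$$\overline{H_K}(x)=\overline H(x\vee K).$$
The letter $C$ denotes finite positive constants, which may change from line to line. We write $f\asymp g$ if $f=O(g)$ and $g=O(f)$ as $x\to\infty$. Tails of laws in $\mathcal F$ are positive and monotone, so for $G,H\in\mathcal F$ the relation $\overline G=O(\overline H)$ is equivalent to $G\preceq CH$ for some $C$.

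A law $H\in\mathcal F$ belongs to

- $\mathcal{OL}$ if $\overline H(x-y)=O(\overline H(x))$ for some, and hence every, $y>0$;
- $\mathcal{OS}$ if $c_H:=\limsup_{x\to\infty}\overline{H^{2*}}(x)/\overline H(x)<\infty$;
- $\mathcal K$, the heavy-tailed class, if $\widehat H(s)=\infty$ for all $s>0$.

Finally, put
$$m_H:=\sup\{\widehat H(s):\ s\ge0,\ \widehat H(s)<\infty\}.$$
If $H\in\mathcal K$, then $m_H=1$. Since $H*H\preceq CH$ gives $\widehat H(s)^2\le C\widehat H(s)$, we also have
$$H\in\mathcal{OS}\ \Longrightarrow\ m_H<\infty.\tag{2.1}$$

### 2.2. An equivalent characterization

**Proposition 3.** *A law $H\in\mathcal F$ belongs to $\mathcal J$ if and only if for every $\varepsilon>0$ there is $K>0$ such that*
$$H_K*H_K\preceq\varepsilon H_K.\tag{2.2}$$
*Moreover, $\mathcal J\subset\mathcal{OL}\cap\mathcal{OS}$.*

Closure under weak tail-equivalence ([2], Proposition 8) can be read off from (2.2).

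**Corollary 4.** *If $H\in\mathcal J$, $G\in\mathcal F$ and $\overline G\asymp\overline H$, then $G\in\mathcal J$.*

*Proof.* Fix $C$ with $G\preceq CH$ and $H\preceq CG$. The same relations hold between $G_K$ and $H_K$ for every $K$. Hence (2.2) gives $G_K*G_K\preceq C^2\varepsilon H_K\preceq C^3\varepsilon G_K$. ∎

### 2.3. Convolution powers and geometric sums

The next result is a bound of Kesten type. For subexponential and convolution equivalent laws it is classical, see [3, 4]. The version for $\mathcal{OS}$ in [8], which is the one used in [2], requires $\theta>c_H-1$. What matters here is that every $\theta>1$ is allowed when $H$ is heavy-tailed, however large $c_H$ may be.

**Proposition 5.** *If $H\in\mathcal J$ and $\theta>m_H$, then there is $C$ such that $H^{n*}\preceq C\theta^nH$ for all $n\ge0$.*

For geometric sums we obtain the following.

**Proposition 6.** *Let $G\in\mathcal F$, $p\in(0,1)$ and $W:=(1-p)\sum_{n\ge0}p^nG^{n*}$.*

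(a) *If $W\in\mathcal J$, then $\overline W\asymp\overline G$.*

(b) *If $G\in\mathcal J$ and $p\,m_G<1$, then $\overline W\asymp\overline G$.*

(c) *If $p(c_G-1)<1$, then $\overline W\asymp\overline G$.*

(d) *If $W\in\mathcal{OS}$, then $p\,m_G<1$.*

## 3. Applications

### 3.1. The ruin probability

Let $X,X_1,X_2,\dots$ be i.i.d. real random variables which are unbounded above and have finite mean $a<0$. Put $S_0:=0$, $S_n:=X_1+\dots+X_n$ and $M:=\sup_{n\ge0}S_n$, and let $F_M$ be the law of $M$. In the Sparre Andersen model, $X_k$ is the $k$th claim minus the premium earned since the previous claim, and $\overline{F_M}(u)$ is the ruin probability for initial capital $u$.

Let $\tau_+:=\inf\{n\ge1:S_n>0\}$ and $p:=\mathbb P(\tau_+<\infty)\in(0,1)$. Let $G$ be the law of $S_{\tau_+}$ given $\tau_+<\infty$. Decomposing the walk at its successive strict maxima gives ([6], Chapter XII)
$$F_M=(1-p)\sum_{n\ge0}p^nG^{n*}.\tag{3.1}$$
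The integrated tail distribution $F_I$ on $[0,\infty)$ is defined by
$$\overline{F_I}(x):=\min\{1,I(x)\}\quad(x\ge0),\qquad I(x):=\int_x^\infty\mathbb P(X>y)\,dy=\mathbb E(X-x)^+.$$
All three laws $F_I,G,F_M$ belong to $\mathcal F$. The classical theorem says that if one of them is subexponential, then so are the others, and $\overline{F_M}\sim\overline{F_I}/|a|$. We prove the following counterpart for $\mathcal J$.

**Theorem 7.** (a) *Suppose that at least one of the following conditions holds:*

- (i) *$p(c_G+\varepsilon-1)<1$ for some $\varepsilon>0$;*
- (ii) *$F_M\in\mathcal{OS}$;*
- (iii) *$F_I\in\mathcal J\cap\mathcal K$;*
- (iv) *$p\,m_G<1$.*

*Then the assertions*
$$(1)\ F_I\in\mathcal J,\qquad(2)\ G\in\mathcal J,\qquad(3)\ F_M\in\mathcal J$$
*are equivalent, and each of them implies*
$$(4)\ \overline{F_M}\asymp\overline G\asymp\overline{F_I}.$$

(b) *With no side condition, $F_M\in\mathcal J$ if and only if $F_I\in\mathcal J$ and $p\,m_G<1$.*

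Theorem 19 of [2] is contained in part (a) under (i)–(iii). It is stated there with the additional hypothesis $F_I\in\mathcal{OL}$, which in particular makes $X$ unbounded above. Its condition (iii) uses the smaller class $\mathcal K^*$ of laws with $e^{sx}\overline H(x)\to\infty$ for all $s>0$. That $\mathcal K^*$ may be replaced by $\mathcal K$ was observed in [11]. Condition (iv) and part (b) are not in [2].

**Remark 8.** Suppose that $F_I\in\mathcal J$ is light-tailed. Put $\gamma:=\sup\{s:\widehat G(s)<\infty\}$ and $\tau_-:=\inf\{n\ge1:S_n\le0\}$. Then $\gamma>0$ and $\widehat G(\gamma)=m_G<\infty$, and the Wiener–Hopf factorization ([6], Chapter XII) gives
$$1-\mathbb Ee^{\gamma X}=(1-p\,m_G)\big(1-\mathbb Ee^{\gamma S_{\tau_-}}\big).$$
Thus (iv) means $\mathbb Ee^{\gamma X}<1$. This is the condition known from the convolution equivalent case, see [7].

### 3.2. Convolution roots and infinitely divisible laws

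The same estimates recover two more results of [2], namely Proposition 10(c) and Theorem 24. Neither is needed for Theorem 7.

**Proposition 9.** (a) *If $H\in\mathcal F$ and $H^{n*}\in\mathcal J$ for some $n\ge2$, then $\overline{H^{n*}}\asymp\overline H$ and $H\in\mathcal J$.*

(b) *Let $W$ be the law at time $1$ of a driftless subordinator whose Lévy measure $\nu$ has unbounded support. Let $H$ be the normalized restriction of $\nu$ to $(1,\infty)$. Then $W\in\mathcal J$ if and only if $H\in\mathcal J$, and in this case $\overline W\asymp\overline H$.*

The proof of (a) in [2] infers $\overline{H^{2*}}=O(\overline H)$ from $H^{2*}\in\mathcal{OS}$ alone. That step needs a further argument, because $\mathcal{OS}$ is not closed under convolution roots [8]. Section 4.5 supplies one.

## 4. Proofs

### 4.1. Proof of Proposition 3

Let $H\in\mathcal J$. By (1.1) with $n=2$, there is $c>0$ such that, for large $x$,
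$$\overline H(2c)\,\overline H(x-2c)\le\mathbb P(T_2>x)\le2\,\mathbb P(Y_1\vee Y_2>x-c)\le4\,\overline H(x-c).$$
The outer terms show that $H\in\mathcal{OL}$. The upper bound on $\mathbb P(T_2>x)$ then shows that $H\in\mathcal{OS}$.

Fix $\varepsilon>0$. By (1.1) and $H\in\mathcal{OS}$, there are $b,x_0>0$ such that
$$\mathbb P(T_2>x,\ Y_1\vee Y_2\le x-b)\le\tfrac\varepsilon2\,\overline H(x),\qquad x\ge x_0.$$
For $x\ge K\ge x_0$ it follows that
$$\overline{H_K*H_K}(x)=\mathbb P(T_2>x,\ Y_1\wedge Y_2>K)\le\tfrac\varepsilon2\,\overline H(x)+2\,\overline H(K)\,\overline H(x-b).$$
The ratio $\overline H(x-b)/\overline H(x)$ is bounded, so for large $K$ the right-hand side is at most $\varepsilon\overline H(x)=\varepsilon\overline{H_K}(x)$. Both tails in (2.2) are constant on $(-\infty,K]$, so (2.2) holds.

For the converse, note that if at most one of $Y_1,\dots,Y_n$ exceeds $K$, then $T_n\le\max_iY_i+(n-1)K$. Hence, for every $H\in\mathcal F$,
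$$\mathbb P\Big(T_n>x,\ \max_{i\le n}Y_i\le x-(n-1)K\Big)\le\binom n2\,\overline{H_K*H_K*H^{(n-2)*}}(x).\tag{4.1}$$
Under (2.2) we have $H_K*H_K*H^{(n-2)*}\preceq\varepsilon H^{(n-1)*}\preceq\varepsilon H^{n*}$. The right-hand side of (4.1) is then at most $\binom n2\varepsilon\,\mathbb P(T_n>x)$. Since $\varepsilon$ is arbitrary and the probability in (1.1) increases with $K$, we get $H\in\mathcal J$. ∎

### 4.2. Proof of Proposition 5

Put $\gamma:=\sup\{s\ge0:\widehat H(s)<\infty\}$. Since $m_H<\infty$ and $\widehat H(s)\to\infty$ as $s\to\infty$, we have $\gamma<\infty$. By monotone convergence, $\widehat H(\gamma)=m_H$. Choose $\varepsilon\in(0,1]$ with $m_H+\varepsilon<\theta$, take $K$ as in (2.2), and set
$$D:=(H-H_K)+\varepsilon\delta_0.$$
The measure $D$ has bounded support and $\widehat D(\gamma)<\theta$. By continuity, we can fix $t>\gamma$ with $\widehat D(t)<\theta$.

*Step 1: reduction to one big jump.* By (2.2), $H*H_K\preceq D*H_K$. Iterating gives $H^{n*}*H_K\preceq D^{n*}*H_K$, and so
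$$H^{(n+1)*}=(H-H_K)*H^{n*}+H^{n*}*H_K\preceq D*H^{n*}+D^{n*}*H.$$
By induction,
$$H^{n*}\preceq n\,D^{(n-1)*}*H,\qquad n\ge1.\tag{4.2}$$

*Step 2: the cost of a shift.* There is $L\ge K$ with $\overline H(L)\ge e^{-tL}$, since otherwise $\widehat H$ would be finite on $(\gamma,t)$. For $z\ge K$, (2.2) gives
$$\overline H(z+L)\ge\overline{H_K*H_K}(z+L)\ge\overline H(L)\,\overline H(z)\ge e^{-tL}\,\overline H(z).$$
For $z\in\mathbb R$ and $y\ge0$, apply this $\lceil y/L\rceil$ times, starting at $z\vee K$:
$$\overline H(z+y)\ge e^{-t(y+L)}\,\overline H(z\vee K)\ge e^{-t(y+L)}\,\overline H(K)\,\overline H(z).$$
In other words,
$$\overline H(x-y)\le Ce^{ty}\,\overline H(x),\qquad x\in\mathbb R,\ y\ge0.\tag{4.3}$$

Combining (4.2) and (4.3), we obtain for all $n\ge1$ and $x\in\mathbb R$
$$\overline{H^{n*}}(x)\le n\int\overline H(x-y)\,D^{(n-1)*}(dy)\le Cn\,\widehat D(t)^{n-1}\,\overline H(x).$$
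The claim follows because $\widehat D(t)<\theta$. The case $n=0$ is just $\delta_0\preceq H$. ∎

### 4.3. Proof of Proposition 6

Since $\overline W\ge p\overline G$, only upper bounds are needed in (a)–(c).

(a) Choose $K$ with $W_K*W_K\preceq\frac12W_K$. Realize $W$ as the law of $T_N$, where the $Y_i$ have law $G$ and $N$ is independent of them with $\mathbb P(N\ge n)=p^n$. Put
$$\sigma:=\inf\{n\ge1:T_n>K\},\qquad\mu(dy):=\mathbb P(\sigma\le N,\ T_\sigma\in dy).$$
The events $\{T_N>K\}$ and $\{\sigma\le N\}$ coincide. Given this event, $T_N-T_\sigma$ has law $W$ and is independent of $T_\sigma$, because $N$ is memoryless. Thus $W_K=\mu*W$, and in particular $\mu\preceq W_K$. Splitting the factor $W$ at $K$, we get for $x\ge K$
$$\overline W(x)=\overline{\mu*W}(x)\le\overline\mu(x-K)+\overline{W_K*W_K}(x)\le\overline\mu(x-K)+\tfrac12\overline W(x).\tag{4.4}$$
Since $T_\sigma\le K+Y_\sigma$, this yields
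$$\overline W(x)\le2\,\overline\mu(x-K)\le2\sum_{n\ge1}\mathbb P(N\ge n,\ Y_n>x-2K)=\frac{2p}{1-p}\,\overline G(x-2K).$$
Finally, $W\in\mathcal{OL}$, so $\overline W(x)=O(\overline W(x+2K))=O(\overline G(x))$.

(b) Apply Proposition 5 with $m_G<\theta<1/p$ and sum the geometric series.

(c) Choose $\rho$ with $p(c_G-1)<\rho<1$. There is $x_0>0$ such that, for $x\ge x_0$,
$$p\int_{[0,x]}\overline G(x-y)\,G(dy)=p\big(\overline{G^{2*}}(x)-\overline G(x)\big)\le\rho\,\overline G(x).$$
The identity $W=(1-p)\delta_0+p\,G*W$ gives
$$\overline W(x)=p\,\overline G(x)+p\int_{[0,x]}\overline W(x-y)\,G(dy),\qquad x\ge0.$$
Hence the finite number $r(z):=\sup_{0\le x\le z}\overline W(x)/\overline G(x)$ satisfies $r(z)\le1/\overline G(x_0)+p+\rho\,r(z)$. It is therefore bounded in $z$.

(d) By (2.1), $m_W<\infty$. Whenever $p\widehat G(s)<1$, we have
$$\frac{1-p}{1-p\widehat G(s)}=\widehat W(s)\le m_W,$$
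that is, $p\widehat G(s)\le q:=1-(1-p)/m_W<1$. The function $p\widehat G$ is continuous on the interval where it is finite, equals $p<1$ at $0$, and takes no value in $(q,1)$. Therefore $p\,m_G\le q$. ∎

### 4.4. Proof of Theorem 7

We first compare the ladder height with the integrated tail. For $F_I\in\mathcal{OL}$, the statement is [12], Lemma 2.2. We include a proof.

**Lemma 10.** *If $F_I\in\mathcal{OL}$ or $G\in\mathcal{OL}$, then $\overline G\asymp\overline{F_I}$.*

*Proof.* Put $R(dy):=\sum_{n\ge0}\mathbb P(\tau_+>n,\ -S_n\in dy)$. Summing over the value of $\tau_+$ gives
$$p\,\overline G(x)=\mathbb E\big[R([0,X-x));\ X>x\big],\qquad x\ge0.\tag{4.5}$$
Reversing the order of $X_1,\dots,X_n$ preserves $S_n$ and turns $\{\tau_+>n\}$ into $\{S_n=\min_{j\le n}S_j\}$. So $R$ is the renewal measure of the law of $-S_{\tau_-}$, where $\tau_-=\inf\{n\ge1:S_n\le0\}$.

The same reversal turns $\{\tau_->n\}$ into $\{S_n>S_j\text{ for all }j<n\}$. Summing over $n\ge0$ gives $\mathbb E\tau_-=\sum_{k\ge0}p^k$. By Wald's identity, $-S_{\tau_-}$ has mean $v:=|a|/(1-p)\in(0,\infty)$.

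By the elementary renewal theorem, $R$ is finite on bounded sets and $R([0,t))/t\to1/v$. Since also $R(\{0\})\ge1$, we have $t/C\le R([0,t))\le C(1+t)$ for all $t>0$. Inserting this in (4.5) gives
$$I(x)/C\le p\,\overline G(x)\le C\,I(x-1),\qquad x\ge0.$$
If $F_I\in\mathcal{OL}$, then $I(x-1)=O(I(x))$. If $G\in\mathcal{OL}$, then $\overline G(x)=O(\overline G(x+1))=O(I(x))$. In either case the claim follows. ∎

*Proof of Theorem 7.* By (3.1), Proposition 6 applies with $W=F_M$.

If (1) or (2) holds, then $\overline G\asymp\overline{F_I}$ by Lemma 10 and $\mathcal J\subset\mathcal{OL}$. By Corollary 4, (1) and (2) are thus always equivalent.

If (3) holds, then $\overline{F_M}\asymp\overline G$ by Proposition 6(a). Corollary 4 gives (2), and hence (1) and (4). Moreover, $F_M\in\mathcal{OS}$, so (iv) holds by Proposition 6(d).

Finally, suppose that (1) and (2) hold, together with one of (i)–(iv). Condition (ii) implies (iv) by Proposition 6(d). Condition (iii) also implies (iv), since then $\overline G\asymp\overline{F_I}$ makes $G$ heavy-tailed and $m_G=1$. Under (iv) or (i), Proposition 6(b) or (c), respectively, gives $\overline{F_M}\asymp\overline G$. Now (3) follows from Corollary 4. This proves both parts of the theorem. ∎

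### 4.5. Proof of Proposition 9

In both parts, Corollary 4 reduces the claim to the weak equivalence of the tails.

(a) Put $W:=H^{n*}$ and fix $C$ with $W*W\preceq CW$. Choose $\varepsilon>0$ with $\binom n2C\varepsilon\le\frac12$, and then $K$ with $W_K*W_K\preceq\varepsilon W_K$. Since $H_K\preceq W_K$ and $H^{(n-2)*}\preceq W$, (4.1) gives
$$\overline W(x)\le n\,\overline H(x-(n-1)K)+\tfrac12\overline W(x).$$
As $W\in\mathcal{OL}$ and $H\preceq W$, it follows that $\overline W\asymp\overline H$.

(b) With $\lambda:=\nu((1,\infty))$, we have
$$W=Q*\sum_{n\ge0}e^{-\lambda}\frac{\lambda^n}{n!}H^{n*},$$
where $Q$, the law of the sum of the jumps of size at most $1$, has all exponential moments. In particular, $(1-e^{-\lambda})H\preceq W$. If $H\in\mathcal J$, then (2.1) and Proposition 5 give $W\preceq C\,Q*H$, and (4.3) gives $Q*H\preceq C\widehat Q(t)H$.

Conversely, let $W\in\mathcal J$ and choose $K$ with $W_K*W_K\preceq\frac12W_K$. Denote the subordinator by $Z$, and put $\sigma:=\inf\{u:Z_u>K\}$ and $\mu(dy):=\mathbb P(\sigma<1,\ Z_\sigma\in dy)$. Almost surely $\{\sigma<1\}=\{Z_1>K\}$, and on this event $Z_\sigma\le Z_1\le Z_{\sigma+1}$. By the strong Markov property, $\mu\preceq W_K\preceq\mu*W$. Thus (4.4) holds with its equality replaced by $\le$.

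Since $Z_{\sigma-}\le K$, the event $\{\sigma<1,\ Z_\sigma>x-K\}$ requires a jump larger than $x-2K$ before time $1$. Hence, for $x\ge2K+1$,
$$\overline W(x)\le2\,\overline\mu(x-K)\le2\lambda\,\overline H(x-2K),$$
and $W\in\mathcal{OL}$ gives $\overline W=O(\overline H)$. ∎
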